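\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\ccN}{\mathscr N}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\bp}{\overline{\partial}{}}
\newcommand{\bn}{\overline{\nabla}}
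\newcommand{\norm}[1]{\Vert#1\Vert}

\title[Free-boundary Euler with surface tension]{A short proof of the $H^3$ a priori
estimates for a compressible liquid with free boundary and surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the $H^3$ a priori estimates of Disconzi and
Kukavica for the three-dimensional compressible free-boundary Euler equations with
surface tension. The proof does not need the additional regularity of the initial
vorticity, or of the traces of the initial velocity and density, assumed in the
original theorem. It rests on one energy identity for tangential derivatives, in which
a lower order correction of the velocity removes all commutators from the kinematic
boundary condition, and on the transport of vorticity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

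Disconzi and Kukavica \cite{DK} proved that the Lagrangian velocity and density of a
compressible liquid with surface tension stay bounded in $H^3$ for a time determined by
the initial data. The purpose of this paper is to give an elementary proof of their
theorem, under weaker hypotheses (Theorem~\ref{main_theorem}).

The velocity $u$, density $\varrho$, and pressure $p$ of a liquid that fills a moving
domain $\Om(t)$ obey
\begin{subequations}\label{Euler}
\begin{alignat}{2}
\varrho D_t u+\nabla p&=0 &\qquad&\text{in }\Om(t),\\
D_t\varrho+\varrho\dive u&=0 &&\text{in }\Om(t),\\
p&=q(\varrho) &&\text{in }\Om(t),\\
p&=\si\cH &&\text{on the free boundary},
\end{alignat}
\end{subequations}
and the free boundary is carried by the flow. Here $D_t=\partial_t+u\cdot\nabla$, the
function $q$ is the equation of state, $\si>0$ is the coefficient of surface tension,
and $\cH$ is the mean curvature (the sum of the principal curvatures). As in \cite{DK},
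the initial domain is
\[
\Om=\TT^2\times(0,1),
\]
with a rigid bottom $\Ga_0=\TT^2\times\{0\}$ and a free top $\Ga_1=\TT^2\times\{1\}$.

\begin{notation}
Points are written $x=(y,x^3)$ with $y\in\TT^2$. Greek indices take the values $1,2,3$
and the indices $i,j$ the values $1,2$; both are summed when repeated. The index $A$
takes the values $0,1,2$, with $\partial_0=\partial_t$. The norms of $H^s(\Om)$ and
$H^s(\Ga_1)$ are $\norm{\cdot}_s$ and $\norm{\cdot}_{s,\Ga_1}$, and $\Ga_1$ is
identified with $\TT^2$.
\end{notation}

Let $\eta$ be the flow of $u$, and put $v=u\circ\eta$, $R=\varrho\circ\eta$, and
$a=(\nabla\eta)^{-1}$. The Lagrangian form of the problem is
\begin{subequations}\label{Lagrangian}
\begin{alignat}{2}
\partial_t\eta&=v &\qquad&\text{in }[0,T)\times\Om,\\
R\,\partial_tv^\alpha+a^{\mu\alpha}\partial_\mu q(R)&=0 &&\text{in }[0,T)\times\Om,\\
\partial_tR+R\,a^{\mu\alpha}\partial_\mu v_\alpha&=0 &&\text{in }[0,T)\times\Om,\\
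a^{\mu\alpha}N_\mu\,q(R)+\si|a^TN|\,\Delta_g\eta^\alpha&=0
   &&\text{on }[0,T)\times\Ga_1,\label{Lagrangian_top}\\
v^\mu N_\mu&=0 &&\text{on }[0,T)\times\Ga_0,\label{Lagrangian_bottom}\\
(\eta,v,R)|_{t=0}&=(\id,v_0,\varrho_0), &&
\end{alignat}
\end{subequations}
where $N$ is the outer unit normal of $\Om$ and $\Delta_g$ is the Laplacian of the
metric $g_{ij}=\partial_i\eta\cdot\partial_j\eta$ on $\Ga_1$. The outer unit normal of
the free boundary is $n=a^TN/|a^TN|$, and $-\Delta_g\eta=\cH n$, so
\eqref{Lagrangian_top} is the condition $p=\si\cH$. A smooth solution is one that is
smooth on $[0,T)\times\overline\Om$.

We prove the following.

\begin{theorem}\label{main_theorem}
Let $\si>0$, let $q\colon(0,\infty)\to\RR$ be smooth, and let $I_0\subset(0,\infty)$ be
a compact interval on which $q'>0$. For every $M_0>0$ there are $T_*>0$ and $C_*>0$,
depending only on $\si$, $q$, $I_0$, and $M_0$, with the following property. If $(v,R)$
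is a smooth solution of \eqref{Lagrangian} such that $\varrho_0$ takes values in $I_0$
and
\begin{equation}\label{data}
\norm{v_0}_3+\norm{\varrho_0}_3+\norm{(\Delta\dive v_0)|_{\Ga_1}}_{-1,\Ga_1}\le M_0,
\end{equation}
then
\begin{equation}\label{main_estimate}
\sum_{k=0}^3\bigl(\norm{\partial_t^kv(t)}_{3-k}+\norm{\partial_t^kR(t)}_{3-k}\bigr)
\le C_*,\qquad 0\le t<\min\{T,T_*\}.
\end{equation}
\end{theorem}

This contains the main theorem of \cite{DK}. There, $T_*$ and $C_*$ depend also on
$\norm{v_0}_{3,\Ga_1}$, $\norm{\varrho_0}_{3,\Ga_1}$, and
$\norm{\curl v_0}_{2.5+\delta}$, and a positive lower bound is imposed on $(q(R)/R)'$ as
well as on $q'$. The function $q$ and the interval of admissible densities are regarded
as fixed in \cite{DK}; we have made the dependence on them explicit.

\begin{remark}
In \cite{DK} the function $q$ is positive. Since the initial surface is flat,
\eqref{Lagrangian_top} forces $q(\varrho_0)=0$ on $\Ga_1$, so a positive pressure law
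admits smooth solutions only after a constant exterior pressure has been subtracted from
it. We therefore impose no sign on $q$. Theorem~\ref{main_theorem} then covers the
statement of \cite{DK} both with and without this subtraction, and it applies to the
usual liquid law $q(R)=c_1R^\gamma-c_2$ with $c_1,c_2>0$ and $\gamma>1$.
\end{remark}

We recall the work that is closest to ours, and refer to \cite{DK} for a wider survey.
For a compressible liquid with $\si=0$, local existence is due to Lindblad
\cite{Lindblad}; see also Trakhinin \cite{Trakhinin} and the recent well-posedness
theorem of T.~Luo and R.~Zhang \cite{LuoRZhang}. For $\si>0$ it is due to Coutand, Hole,
and Shkoller \cite{CHS}. Disconzi and C.~Luo \cite{DL} obtained $H^4$ estimates that are
uniform in the sound speed. Like \cite{DK}, the last two papers use Lagrangian
coordinates. Huang, Li, and Wang \cite{HLW} treat a two-dimensional liquid with contact
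points by extending the geometric method of Shatah and Zeng \cite{SZ}.

A second line of work represents the capillary surface as a graph. It includes Stevens
\cite{Stevens} on compressible vortex sheets, Trakhinin and Wang \cite{TW} and J.~Zhang
\cite{Zhang} on compressible magnetohydrodynamics, and, nearest to the present problem,
C.~Luo and J.~Zhang \cite{LZ}, who prove well-posedness in $H^4$ for compressible
gravity-capillary waves. From this line we take the graph formulation and the use of all
tangential space-time derivatives. Recovering normal derivatives from the equations and
the vorticity is a classical device in fixed domains; see Schochet \cite{Schochet}.
These papers also construct solutions, and some of them pass to singular limits. We do
neither.

\begin{assumption}
From now on, $(v,R)$ is a smooth solution of \eqref{Lagrangian} that satisfies the
hypotheses of Theorem~\ref{main_theorem}.
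\end{assumption}

\subsection{Strategy and organization of the paper}
We work on the moving domain, write the free boundary as $x^3=\psi(t,y)$, and
differentiate the equations along vector fields $Z_0,Z_1,Z_2$ that act on the free
boundary as $\partial_t,\partial_1,\partial_2$. Their coefficients involve only $u$ and
the spatial gradient of $\psi$, whose third derivatives belong to the norm that we
propagate. All interior commutators are therefore bounded in $L^2$ by H\"older's
inequality.

The difficulty lies on the boundary. Three derivatives of the kinematic condition
produce a commutator that is too rough to be paired with three derivatives of the
pressure. This commutator is, however, the trace of an interior expression whose first
derivatives in space and time are bounded in $L^2$. Adding that expression to the
differentiated velocity changes the interior equations by an $L^2$ error and makes the
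kinematic condition exact; see \eqref{VP}--\eqref{exact}. After one integration by
parts, the boundary integral is a time derivative up to bounded terms.

The idea of correcting the differentiated unknown goes back to Alinhac \cite{Alinhac};
it is used in \cite{LZ}, and in a modified form by Lindblad and J.~Zhang
\cite{LindbladZhang}. Alinhac's correction removes the top derivative of the change of
variables from the interior equations. We do not need it, in line with an observation of
Elgindi and Lee \cite{EL} for viscous capillary waves. Our correction is of lower order.
It takes the place of a cancellation between boundary and interior terms of the kind
found by Wang and Xin \cite{WX}.

In contrast with \cite{DK}, the proof uses no div-curl estimate, no elliptic theory with
rough coefficients, no fractional Sobolev spaces, no Cauchy invariance, and no
regularity of $\eta$ beyond $H^3$. Section~\ref{sec_aux} introduces the vector fields
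and the notation for lower order terms. Section~\ref{sec_energy} contains the energy
estimate and the bounds at $t=0$, and Section~\ref{sec_curl} treats the vorticity. In
Section~\ref{sec_conclusion} we solve algebraically for the normal derivatives, close
the estimates, and return to Lagrangian variables.

\section{Auxiliary results}\label{sec_aux}

Fix $d\in(0,1/4]$, depending only on $q$ and $I_0$, such that $I=I_0+[-d,d]$ is
contained in $(0,\infty)$ and $q'>0$ on $I$. Let $0\le\tau<\min\{T,1\}$, and suppose
that
\begin{equation}\label{bootstrap_1}
|\nabla\eta-\Id|+|v-v_0|+|R-\varrho_0|\le d\qquad\text{on }[0,\tau]\times\overline\Om,
\end{equation}
where matrices are measured in the operator norm.

\begin{lemma}\label{lemma_graph}
For $t\in[0,\tau]$, the map $\eta(t)$ is a diffeomorphism of $\overline\Om$ onto the
closure of
\[
\Om(t)=\{(y,x^3):y\in\TT^2,\ 0<x^3<\psi(t,y)\},
\]
where $\psi$ is smooth, $|\psi-1|\le1/4$, and $|\bn\psi|\le1/3$, with
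$\bn=(\partial_1,\partial_2)$. The embeddings $H^1\subset L^4$ and $H^2\subset L^\infty$
hold on $\Om(t)$ with absolute constants.
\end{lemma}

\begin{proof}
Regard $\eta-\id$ as a horizontally periodic map on the slab $\RR^2\times[0,1]$, and
extend it to $\RR^3$ by composing with the nearest point projection onto the slab. The
extension is $\frac14$-Lipschitz. By the contraction principle, $\eta$ thus extends to a
homeomorphism of $\RR^3$. For the same reason, and by the inverse function theorem,
$y\mapsto(\eta^1,\eta^2)(y,s)$ is a diffeomorphism of $\RR^2$ for $s=0,1$.

By \eqref{Lagrangian_bottom} we have $\eta^3(y,0)=0$, and hence
$|\eta^3(y,1)-1|\le1/4$. So $\eta$ maps the plane $x^3=0$ onto itself, and the plane
$x^3=1$ onto the graph of a smooth periodic function $\psi$ with $|\psi-1|\le1/4$ and
Lipschitz constant at most $\frac14/\frac34$. The open slab is the only component of the
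complement of the two planes that is adjacent to both, so it is mapped onto the region
between their images. Since $\nabla\eta$ is invertible, the first assertion follows.

The map $\eta(t)$ is uniformly bi-Lipschitz, so it transfers the embeddings
$H^1\subset L^4$ and $W^{1,4}\subset L^\infty$ from $\Om$ to $\Om(t)$. Together they
give $H^2\subset L^\infty$.
\end{proof}

The Eulerian unknown $U=(u,p)$ is therefore defined and smooth for $t\in[0,\tau]$. As
$\varrho$ takes values in $I$, both $\varrho$ and $\kappa=1/(\varrho q'(\varrho))$ are
smooth positive functions of $p$. The interior equations in \eqref{Euler} read
\begin{equation}\label{system}
LU=0,\qquad\text{where}\quad
L(V,P)=\bigl(\varrho D_tV+\nabla P,\ \kappa D_tP+\dive V\bigr).
\end{equation}
Denote the trace on the free boundary by $\hat f(t,y)=f(t,y,\psi(t,y))$, and set
\[
\xi=\bn\psi,\qquad F(\xi)=\frac{\xi}{\sqrt{1+|\xi|^2}},\qquad
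D=\partial_t+\hat u^i\partial_i.
\]
The boundary conditions are
\begin{equation}\label{bc}
\partial_t\psi=\hat u^3-\hat u^i\xi_i,\qquad
\hat p=-\si\,\bn\cdot F(\xi),\qquad u^3|_{\Ga_0}=0.
\end{equation}

Fix a smooth function $\chi=\chi(x^3)$ with values in $[0,1]$ such that $\chi(0)=0$ and
$\chi=1$ for $x^3\ge1/2$. Define
\[
\nu=(-\chi\xi_1,-\chi\xi_2,1),\qquad
Z_0=\partial_t+(u\cdot\nu)\partial_3,\qquad Z_i=\partial_i-\nu_i\partial_3.
\]

\begin{lemma}\label{lemma_fields}
We have $\widehat{u\cdot\nu}=\partial_t\psi$, while $\nu=e_3$ and $u\cdot\nu=0$ on
$\Ga_0$. Moreover,
\begin{equation}\label{frame}
D_t=Z_0+u^iZ_i,\qquad\nabla=(Z_1,Z_2,0)+\nu\,\partial_3,
\end{equation}
and, for every smooth $f$,
\begin{equation}\label{traces}
\widehat{Z_Af}=\partial_A\hat f,\qquad\widehat{D_tf}=D\hat f,\qquad
(Z_Af)|_{\Ga_0}=\partial_A(f|_{\Ga_0}).
\end{equation}
\end{lemma}

\begin{proof}
The first sentence follows from \eqref{bc} and the choice of $\chi$, and \eqref{frame}
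follows from the definitions. The chain rule then gives \eqref{traces}.
\end{proof}

\begin{notation}
The symbol $\partial^k$ stands for a derivative of order $k$ in $(t,x)$, the symbol
$\bp^k$ for a derivative of order $k$ in $(t,y)$, and $Z^k$ for a composition of $k$ of
the fields $Z_A$. Time derivatives are thus always included. A norm $\norm{\cdot}$
without a subscript is that of $L^2(\Om(t))$ or $L^2(\TT^2)$, according to where the
function is defined. Summing over all derivatives of each order, we put
\[
\ccN(t)=\sum_{k=0}^3\bigl(\norm{\partial^kU(t)}^2+\norm{\bp^k\xi(t)}^2\bigr).
\]
\end{notation}

\begin{assumption}\label{assumption_bootstrap}
Until Section~\ref{sec_closing}, we suppose that \eqref{bootstrap_1} holds and that
$\ccN\le M$ on $[0,\tau]$, for a number $M$ to be chosen there. All times $t$ lie in
$[0,\tau]$.
\end{assumption}

\begin{notation}
Constants denoted by $C$ depend only on $\si$, $q$, $I_0$, and $M_0$. Constants denoted
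by $K$ may depend on $M$ as well. Neither depends on $\tau$. A quantity bounded in
absolute value by some $K$ is written $O(K)$.
\end{notation}

\begin{remark}[Symbolic notation]\label{remark_symbolic}
Let $W=(u,p,\nu)$, and let $Y$ be one of $W$, $U$, $\hat U$, $\xi$. By \eqref{data},
\eqref{bootstrap_1}, and Lemma~\ref{lemma_graph}, $Y$ takes values in a compact set
determined by $q$, $I_0$, and $M_0$. We write $Q(Y)$ for any function of $Y$ that is
smooth near this set and whose form does not depend on the solution. Then
\begin{equation}\label{Q_bound}
|Q(Y)|\le C,
\end{equation}
with a constant independent of $M$. In particular $1/C\le\varrho,\kappa\le C$.
Expressions such as $Q(W)\partial^3U$ denote finite sums of terms of the indicated form.
For $k=3,4$, we write $\cR_k(Y)$ for any finite sum of terms
\[
Q(Y)\,\partial^{k_1}Y\cdots\partial^{k_m}Y,\qquad
m\ge2,\quad k_1,\dots,k_m\ge1,\quad k_1+\dots+k_m=k.
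\]
Note that $\partial\cR_3(Y)=\cR_4(Y)$.

Each of $\partial$, $Z_A$, and $D_t$ is a vector field of the form $Q(W)\partial$. For
three such fields, the Leibniz rule gives
\begin{equation}\label{three_fields}
X_1X_2X_3U=\sum_{|\beta|=3}Q_\beta(W)\,\partial^\beta U+\cR_3(W),
\end{equation}
where $\beta$ is a space-time multi-index. The coefficients $Q_\beta$ are scalar and do
not depend on the order of $X_1,X_2,X_3$. Reordering the fields thus produces only an
error $\cR_3(W)$. If no $Z_A$ occurs, then $W$ may be replaced by $U$.
\end{remark}

\begin{lemma}\label{lemma_products}
For $Y=W$ and for $Y=\xi$,
\[
\norm{\partial Y}_{L^\infty}+\norm{\partial^2Y}_{L^4}+\norm{\partial^3Y}
+\norm{\cR_3(Y)}+\norm{\cR_4(Y)}\le K.
\]
\end{lemma}

\begin{proof}
Since $\ccN\le M$ and $\nu=(-\chi\xi,1)$, we have $\norm{\partial^kY}\le K$ for $k\le3$.
The first two terms are then bounded by Sobolev embedding, on $\Om(t)$ or on $\TT^2$.
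Apart from bounded factors, a term of $\cR_3$ or $\cR_4$ contains either one factor
$\partial^3Y$ or at most two factors $\partial^2Y$, so it is bounded in $L^2$.
\end{proof}

Finally, we recall the transport formulas
\begin{equation}\label{transport}
\frac{d}{dt}\int_{\Om(t)}f=\int_{\Om(t)}(D_tf+f\dive u),\qquad
\frac{d}{dt}\int_{\TT^2}f=\int_{\TT^2}(Df+f\,\partial_i\hat u^i).
\end{equation}
Here $|\nabla u|+|\bn\hat u|\le K$, by Lemma~\ref{lemma_products} and \eqref{traces}.
Applying the first formula to $f^2$, we see that
\begin{equation}\label{slow}
\norm{f}+\norm{D_tf}\le K\ \text{ on }[0,\tau]
\quad\Longrightarrow\quad\norm{f(t)}^2\le\norm{f(0)}^2+Kt.
\end{equation}
The same implication holds on $\TT^2$, with $\partial_t$ in place of $D_t$.

\section{Energy estimates}\label{sec_energy}

In Section~\ref{sec_zero}, which is independent of the rest of this section, we show
that
\begin{equation}\label{time_zero}
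\ccN(0)\le C.
\end{equation}
Taking $\tau=0$ and $M=C$, we see that at $t=0$ Lemma~\ref{lemma_products} holds with
$C$ in place of $K$. Since $D_t\cR_3(W)=\cR_4(W)$ and $\partial_t\cR_3(\xi)=\cR_4(\xi)$,
the implication \eqref{slow} controls all lower order terms:
\begin{equation}\label{lower_order}
\sum_{k=0}^2\bigl(\norm{\partial^kU}^2+\norm{\bp^k\xi}^2\bigr)
+\norm{\cR_3(W)}^2+\norm{\cR_3(\xi)}^2\le C+Kt.
\end{equation}

\subsection{Three tangential derivatives}
Fix any $A_1,A_2,A_3\in\{0,1,2\}$. In this subsection $Z^3=Z_{A_1}Z_{A_2}Z_{A_3}$ and
$\bp^3=\partial_{A_1}\partial_{A_2}\partial_{A_3}$. Our goal is
\begin{equation}\label{tangential}
\norm{Z^3U}^2+\norm{\bp^3\xi}^2\le C+Kt.
\end{equation}

\subsubsection{Energy identity}
Let $\zeta=\bp^3\psi$ and $P=Z^3p$, and define the corrected velocity
\begin{equation}\label{VP}
V=Z^3u+Se_3,\qquad S=Z^3(u\cdot\nu)-\nu\cdot Z^3u-u\cdot Z^3\nu.
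\end{equation}
Since $\nu\cdot e_3=1$, we have $V\cdot\nu=Z^3(u\cdot\nu)-u\cdot Z^3\nu$. As
$\hat\nu=(-\bn\psi,1)$, Lemma~\ref{lemma_fields} yields
\begin{equation}\label{exact}
\widehat{V\cdot\nu}=\bp^3\partial_t\psi+\hat u^i\,\bp^3\partial_i\psi=D\zeta,
\qquad V^3|_{\Ga_0}=0.
\end{equation}

By the Leibniz rule, $S$ is a sum of products of two $Z$-derivatives of one of $u,\nu$
with one $Z$-derivative of the other. Hence $S=\cR_3(W)$, and \eqref{three_fields} gives
\[
(V,P)=\sum_{|\beta|=3}Q_\beta(W)\,\partial^\beta U+\cR_3(W).
\]
The operator $L$ is of first order, with coefficients $Q(U)$. Applying $\partial^\beta$
to $LU=0$, we get $L\partial^\beta U=\cR_4(W)$. The terms in which $L$ differentiates
the scalar $Q_\beta(W)$, or $\cR_3(W)$, are also of the form $\cR_4(W)$. Thus
$L(V,P)=\cR_4(W)$, and by Lemma~\ref{lemma_products},
\begin{equation}\label{approximate}
\norm{(V,P)}+\norm{L(V,P)}\le K.
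\end{equation}

With $e=\frac12(\varrho|V|^2+\kappa P^2)$, we have
\[
D_te+\dive(PV)=(V,P)\cdot L(V,P)+\tfrac12\bigl(|V|^2D_t\varrho+P^2D_t\kappa\bigr).
\]
Integrate over $\Om(t)$. The right-hand side contributes $O(K)$, by \eqref{approximate}
and because $|D_t\varrho|+|D_t\kappa|\le K$. On the left we use \eqref{transport}, the
divergence theorem, and \eqref{exact}, noting that $n\,dS=\hat\nu\,dy$ on the free
boundary. The result is
\begin{equation}\label{energy_identity}
\frac{d}{dt}\int_{\Om(t)}e+\int_{\TT^2}\hat P\,D\zeta=O(K).
\end{equation}

\subsubsection{Estimate of the boundary integral}
Put $\theta=\bn\zeta=\bp^3\xi$ and $G=F'(\xi)$. The matrix $G$ is symmetric, with
eigenvalues $(1+|\xi|^2)^{-1/2}$ and $(1+|\xi|^2)^{-3/2}$, which lie in $[1/2,1]$. By
the chain rule,
\[
\bp^3F(\xi)=G\theta+r,\qquad r=\cR_3(\xi).
\]
From \eqref{traces} and \eqref{bc} we get $\hat P=\bp^3\hat p=-\si\,\bn\cdot(G\theta+r)$,
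and so
\[
\int_{\TT^2}\hat P\,D\zeta=\si\int_{\TT^2}(G\theta+r)\cdot\bn D\zeta.
\]
Now $\bn D\zeta=D\theta+\theta_i\bn\hat u^i$. Setting
$b=\frac12G\theta\cdot\theta+r\cdot\theta$, we obtain
\[
(G\theta+r)\cdot\bn D\zeta
=Db-\tfrac12(DG)\theta\cdot\theta-Dr\cdot\theta+\theta_i\,(G\theta+r)\cdot\bn\hat u^i.
\]
By Lemma~\ref{lemma_products}, $DG$ and $\bn\hat u$ are bounded by $K$ in $L^\infty$,
while $\theta$, $r$, and $Dr$ are bounded by $K$ in $L^2$. The last three terms, and $b$
itself, are therefore bounded by $K$ in $L^1$. Using \eqref{transport}, we conclude that
\begin{equation}\label{boundary_integral}
\int_{\TT^2}\hat P\,D\zeta=\si\frac{d}{dt}\int_{\TT^2}b+O(K).
\end{equation}

\subsubsection{Finalizing the tangential estimate}
Insert \eqref{boundary_integral} in \eqref{energy_identity} and integrate in time. The
terms at $t=0$ are bounded by $C$ in view of \eqref{time_zero} and \eqref{lower_order},
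so
\[
\int_{\Om(t)}e+\si\int_{\TT^2}b\le C+Kt.
\]
Since $b\ge\frac18|\theta|^2-2|r|^2$ and $|Z^3U|^2\le Ce+2S^2$, this gives
\[
\norm{Z^3U}^2+\norm{\theta}^2\le C+Kt+C\norm{r}^2+C\norm{S}^2.
\]
The last two terms are covered by \eqref{lower_order}, and \eqref{tangential} follows.

\subsection{Estimates at $t=0$}\label{sec_zero}
Here we prove \eqref{time_zero}. All bounds in this subsection are at $t=0$, where
$\Om(0)=\Om$, $\xi=0$, and $U=(v_0,q(\varrho_0))$. By \eqref{data},
$\norm{U}_3+\norm{\nabla U}_{L^\infty}\le C$.

The system \eqref{system} has the form $\partial_tU=Q(U)\nabla U$. Hence, for
$1\le k\le3$, the derivative $\partial^kU$ is a sum of terms
$Q(U)\nabla^{k_1}U\cdots\nabla^{k_m}U$ with $k_1+\dots+k_m=k$. At most one factor in
such a term has order greater than one. With the Sobolev and trace inequalities, it
follows that
\begin{equation}\label{zero_interior}
\sum_{k=0}^3\norm{\partial^kU}\le C,\qquad
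\norm{\partial U}_{L^\infty}+\norm{\partial^2U}_{0,\Ga_1}\le C.
\end{equation}

It remains to bound the derivatives of $\xi$. We have $\partial_i\xi=0$ and, by
\eqref{bc}, $\partial_t\xi=\bn(v_0^3|_{\Ga_1})$. Thus $|\bp\xi|+|\partial W|\le C$. Since
$ZU=Q(W)\partial U$ and $Z^2U=Q(W)\partial^2U+Q(W)\,\partial W\,\partial U$, we deduce
from \eqref{traces} and \eqref{zero_interior} that
\begin{equation}\label{zero_traces}
\norm{\bp\hat U}_{L^\infty}+\norm{\bp^2\hat U}\le C.
\end{equation}
We claim that
\begin{equation}\label{zero_pressure}
\norm{\bp^k\hat p}_{-1,\Ga_1}\le C,\qquad1\le k\le3.
\end{equation}
For every derivative other than $\partial_t^3\hat p$, this follows from
\eqref{zero_traces}. To treat the remaining one, use $D_tp=-\kappa^{-1}\dive u$ and
$D_tu=-\varrho^{-1}\nabla p$ alternately. Writing $\equiv$ for equality modulo
$\cR_3(U)$, we find
\[
D_t^3p\equiv-\frac1\kappa\dive D_t^2u\equiv\frac1{\kappa\varrho}\Delta D_tp
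\equiv-\frac1{\kappa^2\varrho}\Delta\dive u.
\]
On the other hand, by \eqref{traces},
\[
\widehat{D_t^3p}=D^3\hat p
=\partial_t^3\hat p+Q(\hat U)\,\partial_i\bp^2\hat p+\cR_3(\hat U).
\]
The trace of $\cR_3(U)$ and the term $\cR_3(\hat U)$ are bounded by $C$ in $L^2(\Ga_1)$,
by \eqref{zero_interior} and \eqref{zero_traces}. The functions
$(\Delta\dive v_0)|_{\Ga_1}$ and $\partial_i\bp^2\hat p$ are bounded by $C$ in
$H^{-1}(\Ga_1)$, by \eqref{data} and \eqref{zero_traces}. Their coefficients are bounded
by $C$ in $W^{1,\infty}(\Ga_1)$, and multiplication by such a function is bounded on
$H^1(\Ga_1)$, hence on $H^{-1}(\Ga_1)$. Comparing the two formulas for $D_t^3p$ proves
\eqref{zero_pressure}.

Finally, apply $\bp^k$, $1\le k\le3$, to the second condition in \eqref{bc}. Since
$F'(0)=\Id$ and $F''(0)=0$, at $t=0$ we obtain
\[
\bp^k\hat p=-\si\,\bn\cdot\bigl(\bn\bp^k\psi+r_k\bigr),\qquad
r_1=r_2=0,\quad|r_3|\le C|\bp\xi|^3\le C.
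\]
Multiply by $\bp^k\psi$ minus its mean and integrate over $\TT^2$. Poincar\'e's
inequality gives
\[
\norm{\bp^k\xi}=\norm{\bn\bp^k\psi}\le C\norm{\bp^k\hat p}_{-1,\Ga_1}+\norm{r_k}\le C.
\]
Together with \eqref{zero_interior}, this is \eqref{time_zero}.

\section{Estimates for the curl}\label{sec_curl}

Let $\omega=\curl u$. As $\varrho$ is a function of $p$, the field
$D_tu=-\varrho^{-1}\nabla p$ is a gradient, and taking its curl gives
\[
D_t\omega=\omega\cdot\nabla u-\omega\dive u.
\]
Apply $\partial^2$. The right-hand side is quadratic in $\nabla u$, and the commutator
$[\partial^2,D_t]\omega$ consists of terms $\partial u\,\partial^3u$ and
$\partial^2u\,\partial^2u$. Therefore $D_t\partial^2\omega=\cR_4(W)$. By
Lemma~\ref{lemma_products}, \eqref{slow}, and \eqref{time_zero},
\begin{equation}\label{curl_estimate}
\norm{\partial^2\omega}^2\le C+Kt.
\end{equation}

\section{Conclusion}\label{sec_conclusion}

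\subsection{Comparison between $\partial^3U$ and $Z^3U$}
Write $\overline Z=(Z_1,Z_2,0)$. By \eqref{system} and \eqref{frame},
\begin{align*}
\partial_3p&=-\varrho D_tu^3,\\
\nu\cdot\partial_3u&=-\kappa D_tp-\overline Z\cdot u,\\
\nu\times\partial_3u&=\omega-\overline Z\times u,
\end{align*}
where $D_t=Z_0+u^iZ_i$. The last two equations determine $\partial_3u$, because
$|\nu|\ge1$ and $|\nu|^2w=(\nu\cdot w)\nu-\nu\times(\nu\times w)$ for all $w\in\RR^3$.
Since also $\partial_A=Z_A+Q(W)\partial_3$, every first derivative of $U$ has the form
\begin{equation}\label{recover}
\partial U=Q(W)\,ZU+Q(W)\,\omega.
\end{equation}
For $k=0,1,2$, apply $\partial^kZ^{2-k}$ to \eqref{recover} and reorder the fields as in
Remark~\ref{remark_symbolic}. This gives
\[
\partial^{k+1}Z^{2-k}U=Q(W)\,\partial^kZ^{3-k}U+Q(W)\,\partial^2\omega+\cR_3(W).
\]
By \eqref{Q_bound}, \eqref{curl_estimate}, and \eqref{lower_order},
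\[
\norm{\partial^{k+1}Z^{2-k}U}^2\le C\norm{\partial^kZ^{3-k}U}^2+C+Kt,
\]
where each norm is summed over all derivatives of the indicated type. Starting from
\eqref{tangential} and taking $k=0,1,2$ in turn, we get $\norm{\partial^3U}^2\le C+Kt$.
Adding \eqref{tangential} and \eqref{lower_order}, we arrive at
\begin{equation}\label{N_estimate}
\ccN(t)\le C_1+K_1t,
\end{equation}
where $C_1$ does not depend on $M$. By \eqref{time_zero} we may take $C_1\ge\ccN(0)$,
and we may take $K_1\ge1$.

\subsection{Closing the estimates}\label{sec_closing}
The time derivatives
\[
\partial_t\nabla\eta=(\nabla u\circ\eta)\nabla\eta,\qquad
\partial_tv=(D_tu)\circ\eta,\qquad\partial_tR=(D_t\varrho)\circ\eta
\]
are bounded by $K$, by Lemma~\ref{lemma_products}. After increasing $K_1$, we thus have
\begin{equation}\label{improved}
|\nabla\eta-\Id|+|v-v_0|+|R-\varrho_0|\le K_1t.
\end{equation}
Choose $M=C_1+1$. From here on, all constants $K$ depend only on $\si$, $q$, $I_0$, and
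$M_0$. Set $T_*=d/(2K_1)$.

Consider the set of $\tau\in[0,\min\{T,T_*\})$ for which
Assumption~\ref{assumption_bootstrap} holds. It contains $0$. It is relatively closed,
since $\ccN$ is defined and continuous as long as \eqref{bootstrap_1} holds. It is also
relatively open, since \eqref{N_estimate} and \eqref{improved} show that both
inequalities of the assumption are strict on $[0,\tau]$. Hence \eqref{bootstrap_1} and
the bound $\ccN\le M$ hold on the whole interval $[0,\min\{T,T_*\})$.

\subsection{Return to Lagrangian variables}
By \eqref{bootstrap_1}, $|\nabla\eta|\le5/4$ and $\det\nabla\eta\ge(3/4)^3$. So
composition with $\eta$ is bounded on $L^2$ and on $L^4$, and the chain rule gives
\begin{equation}\label{chain}
\begin{aligned}
|\nabla^2(f\circ\eta)|&\le C\bigl(|\nabla^2f|+|\nabla f|\,|\nabla^2\eta|\bigr),\\
|\nabla^3(f\circ\eta)|&\le C\bigl(|\nabla^3f|+|\nabla^2f|\,|\nabla^2\eta|
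   +|\nabla f|\,|\nabla^3\eta|\bigr),
\end{aligned}
\end{equation}
with the derivatives of $f$ evaluated at $\eta$. Take $f=u$, so that
$f\circ\eta=\partial_t\eta$. By Lemma~\ref{lemma_products},
\begin{align*}
\norm{\partial_t\nabla^2\eta}_{L^4(\Om)}&\le K\bigl(1+\norm{\nabla^2\eta}_{L^4(\Om)}\bigr),\\
\norm{\partial_t\nabla^3\eta}_0&\le K\bigl(1+\norm{\nabla^2\eta}_{L^4(\Om)}
   +\norm{\nabla^3\eta}_0\bigr).
\end{align*}
Since $\eta(0)=\id$, Gronwall's inequality yields
$\norm{\nabla^2\eta}_{L^4(\Om)}+\norm{\nabla^3\eta}_0\le K$. Returning to \eqref{chain}
and using the embeddings of Lemma~\ref{lemma_graph}, we obtain
\begin{equation}\label{composition}
\norm{f\circ\eta}_k\le K\norm{f}_{H^k(\Om(t))},\qquad0\le k\le3.
\end{equation}

For $0\le k\le3$ we have $\partial_t^k(v,R)=\bigl(D_t^k(u,\varrho)\bigr)\circ\eta$. A
spatial derivative of $D_t^k(u,\varrho)$ of order at most $3-k$ is a sum of terms
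$Q(U)\partial^{k_1}U\cdots\partial^{k_m}U$ with $m\ge0$ and $k_1+\dots+k_m\le3$. By
Lemma~\ref{lemma_products}, each such term is bounded by $K$ in $L^2(\Om(t))$. Hence
\eqref{composition} implies \eqref{main_estimate}, and Theorem~\ref{main_theorem} is
proved. \qed

\end{document}
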